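# A linear coupling proof of Wang's Harnack inequality for stochastic porous media equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the dimension-free Harnack inequality and the strong Feller property for stochastic generalized porous media equations (F.-Y. Wang, 2007), with a smaller constant. Earlier proofs use a non-Lipschitz coupling drift. They need separate arguments to solve the coupled equation, to bound the coupling time and to bound the cost of the coupling. We use a linear drift, which an integrating factor removes exactly. One differential inequality then shows that the two processes meet and bounds the cost.

## 1. The theorem

We use the setting of [8]. Let $(E,\mathcal M,\mathbf m)$ be a separable probability space and $U=L^2(\mathbf m)$. Let $L$ be a self-adjoint operator on $U$ with discrete spectrum contained in $(-\infty,0)$. Let $H$ be the completion of $U$ in the norm $|u|=\|(-L)^{-1/2}u\|_U$. Fix $r\ge1$ and put $V=L^{r+1}(\mathbf m)$. Then $V\subset H\subset V^*$ is a Gelfand triple, whose duality we denote by $\langle\cdot,\cdot\rangle$.

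Let $W$ be a cylindrical Brownian motion on $U$. We consider

$$dX_t=A(t,X_t)\,dt+Q_t\,dW_t,\qquad A(t,u)=L\Psi(t,u)+\Phi(t,u),\tag{1}$$

where $\langle A(t,u),v\rangle=-\mathbf m\big(\Psi(t,u)v+\Phi(t,u)L^{-1}v\big)$. The standing assumptions are as follows.

* The operators $Q_t:U\to H$ are measurable in $t$ and injective for $t>0$, and $\int_0^T\|Q_t\|_{\rm HS}^2\,dt<\infty$ for all $T$. We put $\|z\|_{Q_t}=\|Q_t^{-1}z\|_U$ on the range of $Q_t$, and $\|z\|_{Q_t}=\infty$ elsewhere.
* The functions $\Psi,\Phi:[0,\infty)\times\mathbb R\to\mathbb R$ are measurable and continuous in the second variable, with $|\Psi(t,s)|+|\Phi(t,s)|\le C(1+|s|^r)$.
* Either $L^{-1}$ is bounded on $V$, or $|\Phi(t,s)|\le C(1+|s|^{(r+1)/2})$.

Constants $C$ are uniform on bounded time intervals. By Hölder's inequality, $\|A(t,u)\|_{V^*}\le C(1+\|u\|_V^r)$. By dominated convergence, $A$ is hemicontinuous, meaning that $s\mapsto\langle A(t,u+sv),v'\rangle$ is continuous.

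The two main hypotheses are that, for continuous functions $\gamma$, $\delta>0$ and $\xi>0$, and a constant $\theta\ge0$ with $\theta>r-3$,

$$2\langle A(t,u)-A(t,v),u-v\rangle\le\gamma_t|u-v|^2-\delta_t^2\|u-v\|_V^{r+1}\qquad(u,v\in V),\tag{2}$$

$$\|z\|_V^{r+1}\ge\xi_t^2\,\|z\|_{Q_t}^{2+\theta}\,|z|^{r-1-\theta}\qquad(0\ne z\in V).\tag{3}$$

A solution is a continuous adapted $H$-valued process that satisfies the integrated equation in $V^*$ and has $\mathbb E\int_0^T\|X_t\|_V^{r+1}dt<\infty$. Write $X_t(x)$ for the solution of (1) starting at $x$, and $P_tF(x)=\mathbb EF(X_t(x))$.

Set

$$p=2+\theta,\qquad q=3-r+\theta>0,\qquad \varepsilon=\frac q{p+2},\qquad\Gamma_t=\int_0^t\gamma_s\,ds,$$

$$g_t=\delta_t\xi_te^{-\varepsilon\Gamma_t},\qquad w_t=\delta_t^2\xi_t^2e^{-\varepsilon\Gamma_t},\qquad J_T=\Big(\int_0^Tw_t\,dt\Big)^{\theta/p}\Big(\int_0^Tg_t\,dt\Big)^{-2}.$$

**Theorem.** Let $T>0$ and $x,y\in H$, and put

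$$K=\Big(\frac2q\Big)^{2/p}\Big(\frac pq\Big)^2J_T\,|x-y|^{2q/p}.$$

For every $\alpha>1$ and every bounded measurable $F\ge0$ on $H$,

$$(P_TF(y))^\alpha\le P_TF^\alpha(x)\,\exp\Big[\frac{\alpha K}{2(\alpha-1)}\Big].\tag{4}$$

For every bounded measurable $F$,

$$|P_TF(y)-P_TF(x)|\le\|F\|_\infty\sqrt{e^K-1}.\tag{5}$$

In particular, $P_T$ is strong Feller.

Theorem 1.1 of [8] asserts the strong Feller property and (4) with $K/2$ replaced by $c(\theta,T)|x-y|^{2q/p}$, where

$$c(\theta,T)=2\,\varepsilon^{-2-2/p}J_T.$$

Both $2/q$ and $p/q$ are less than $1/\varepsilon$. Hence our exponent is at most a quarter of the one in [8], over the whole range of parameters.

The coefficients above are deterministic, whereas [8] sets up the equation with progressively measurable random coefficients. Section 4 extends the theorem to random coefficients independent of $W$. It also shows that the inequality of [8] is false if the coefficients may depend arbitrarily on $W$, so some restriction of this kind is necessary.

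## 2. Earlier proofs and what is new

Wang's proof [8] uses coupling by change of measure, a method introduced by Arnaudon, Thalmaier and Wang [1]. A second process $Y$ is pushed towards $X$ by the drift

$$\beta_t\,\frac{X_t-Y_t}{|X_t-Y_t|^{\varepsilon}}\,1_{\{t<\tau\}},$$

where $\tau$ is the coupling time and $\beta$ is tuned to $|x-y|$. The same drift is used by W. Liu [4] for general monotone equations, by Ouyang [6] for multivalued equations, and in Wang's monograph [10, Theorem 2.2.1]. The shortest version I know is in [11, proof of Theorem 2.1], for time-independent coefficients and $\gamma=0$.

Before Girsanov's theorem can be applied, this approach needs three arguments.

1. **Solvability with the non-Lipschitz drift.** One proves that this drift is monotone and that $X=Y$ after $\tau$. Monotonicity is proved by a case analysis in the appendix of [8], which [4], [6] and [11] cite. It can also be deduced from the convexity of $|z|^{2-\varepsilon}$.
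2. **Extinction in finite time.** A differential inequality for $|X-Y|^\varepsilon$ gives $\tau\le T$.
3. **The cost estimate.** A second differential inequality, for $|X-Y|^{2\varepsilon}$, bounds the Girsanov cost.

The proof below needs neither of the first two arguments. Its added drift is $k_t(X_t-Y_t)$, where $k$ is deterministic and does not depend on $x$ or $y$. There is no stopping time. For $\gamma=0$ and constant $\delta,\xi$, we have $k_t=p/(q(T-t))$, and the entire estimate for $Z=X-Y$ is

$$\frac d{dt}\,\frac{|Z_t|^q}{(T-t)^p}\le-\frac q2\,\delta^2\xi^2\,\Big\|\frac{Z_t}{T-t}\Big\|_{Q_t}^p .$$

The quotient on the left is nonincreasing, so $Z_t\to0$ as $t\uparrow T$. Integrating the same inequality bounds the cost.

Linear drifts that blow up at time $T$ are known. Wang [9] used one for finite-dimensional equations with multiplicative noise, and Z. Liu [5] used one for reaction-diffusion equations. Those arguments assume that the noise coefficient has a bounded inverse on the state space. Here that is impossible in infinite dimensions, since $Q_t$ is Hilbert–Schmidt.

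What is new, to my knowledge, is the weighted inequality displayed above. It shows that the nonlinear dissipation of the equation pays for a linear drift in the intrinsic norm $\|\cdot\|_{Q_t}$. The concluding Girsanov step is the usual one, and (5) is derived from it as in [6, 11].

## 3. Proof

### Standard facts

We use three textbook results, all of which the earlier proofs also use.

**Existence** ([3]; [7, Theorem 4.2.4]). Let $B:[0,S]\times\Omega\times V\to V^*$ be progressively measurable and hemicontinuous, and let it satisfy (2). Suppose that
$$\|B(t,u)\|_{V^*}\le f_t+C\|u\|_V^r$$
for an adapted $f\in L^{(r+1)/r}([0,S]\times\Omega)$. Then $dY=B(t,Y)\,dt+Q_t\,dW$ has a unique solution on $[0,S]$ from each initial point in $H$. The coercivity required in the cited theorem follows from (2) with $v=0$ and Young's inequality.

**Chain rule** ([7, Theorem 4.2.5], with zero noise). Let $z\in C([0,S];H)\cap L^{r+1}(0,S;V)$ and $z'\in L^{(r+1)/r}(0,S;V^*)$. Then $|z|^2$ is absolutely continuous, with derivative $2\langle z',z\rangle$.

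Together with (2), this gives pathwise uniqueness for (1), even among processes for which $\int_0^S\|X_t\|_V^{r+1}dt$ is only almost surely finite. Uniqueness in law follows in the usual way. The solution constructed in the filtration of $W$ is a measurable function of $W$, and the same function of any other cylindrical Brownian motion solves the equation driven by that motion.

**Girsanov's theorem** ([2, Theorem 10.14 and Proposition 10.17]). Let $h$ be a progressively measurable $U$-valued process with $\int_0^T\|h_t\|_U^2dt$ bounded by a constant. Then
$$R(h)=\exp\Big[-\int_0^T\langle h_t,dW_t\rangle_U-\frac12\int_0^T\|h_t\|_U^2\,dt\Big]$$
has mean one, and $W_t+\int_0^th_s\,ds$ is a cylindrical Brownian motion on $[0,T]$ under $R(h)\mathbb P$.

### Step 1. The coupling

For $t<T$, put

$$\rho_t=\int_t^Tg_s\,ds,\qquad k_t=\frac pq\,\frac{g_t}{\rho_t}.$$

Let $X=X(x)$, and let $Y$ solve

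$$dY_t=\big[A(t,Y_t)+k_t(X_t-Y_t)\big]dt+Q_t\,dW_t,\qquad Y_0=y,\qquad t<T.\tag{6}$$

The existence theorem applies on each $[0,S]$ with $S<T$. Indeed, the added term is affine, it preserves (2) because $k\ge0$, and the growth bound holds with $f_t=C(1+|X_t|)$ because $r\ge1$. By uniqueness, these solutions define $Y$ on $[0,T)$.

Put $Z=X-Y$ and $h_t=k_tQ_t^{-1}Z_t$. By (3), $h$ is defined for almost every $(t,\omega)$, and we set it to zero elsewhere. It is progressively measurable, since $Q_t^{-1}z=\lim_n(Q_t^*Q_t+1/n)^{-1}Q_t^*z$ on the range of $Q_t$.

### Step 2. The estimate

We show that, almost surely,

$$\lim_{t\uparrow T}Y_t=X_T\qquad\text{and}\qquad\int_0^T\|h_t\|_U^2\,dt\le K.\tag{7}$$

The noise cancels in $Z$, so we argue path by path. The chain rule and (2) give

$$(|Z|^2)'\le(\gamma-2k)|Z|^2-\delta^2\|Z\|_V^{r+1}.$$

The integrating factor is $e^{-\Gamma}\rho^{-2p/q}$, whose logarithmic derivative is $2k-\gamma$. Thus $D=e^{-\Gamma}\rho^{-2p/q}|Z|^2$ satisfies

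$$D'\le-e^{-\Gamma}\rho^{-2p/q}\,\delta^2\|Z\|_V^{r+1}.\tag{8}$$

In particular, $D$ is nonincreasing. Since $\rho_t\to0$, we get $Z_t\to0$, which is the first claim in (7).

The definitions of $g$ and $w$ give

$$\delta^2\xi^2e^{-q\Gamma/2}=g^pw^{-\theta/2},\tag{9}$$

because $p-\theta=2$ and $\varepsilon(p-\theta/2)=q/2$. Also, (3) says that $|z|^{q-2}\|z\|_V^{r+1}\ge\xi^2\|z\|_Q^p$. So on the interval where $D>0$, multiplying (8) by $\frac q2D^{q/2-1}$ yields

$$(D^{q/2})'\le-\frac q2\,\delta^2\xi^2e^{-q\Gamma/2}\rho^{-p}\,\|Z\|_Q^p=-\frac q2\Big(\frac qp\Big)^pw^{-\theta/2}\,\|h\|_U^p .$$

Outside that interval, $h=0$. Integrating, we obtain

$$\int_0^Tw^{-\theta/2}\|h\|_U^p\,dt\le\frac2q\Big(\frac pq\Big)^p\rho_0^{-p}\,|x-y|^q .$$

Since $2/p+\theta/p=1$, Hölder's inequality gives the second claim:

$$\int_0^T\|h\|_U^2\,dt\le\Big(\int_0^Tw^{-\theta/2}\|h\|_U^p\,dt\Big)^{2/p}\Big(\int_0^Tw\,dt\Big)^{\theta/p}\le K.$$

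### Step 3. Change of measure

Let $R=R(h)$. Equation (6) is equation (1) driven by $W+\int_0^\cdot h_s\,ds$. By Girsanov's theorem and uniqueness in law, for each $t<T$ the law of $Y_t$ under $R\mathbb P$ is the law of $X_t(y)$ under $\mathbb P$.

Let $t\uparrow T$. By (7) and the continuity of $X(y)$, the law of $X_T$ under $R\mathbb P$ is the law of $X_T(y)$ under $\mathbb P$. That is,

$$P_TF(y)=\mathbb E[R\,F(X_T)]$$

for every bounded measurable $F$. For $b>1$, (7) also gives

$$\mathbb ER^b=\mathbb E\Big[R(bh)\exp\Big(\frac{b(b-1)}2\int_0^T\|h\|_U^2\,dt\Big)\Big]\le e^{b(b-1)K/2}.$$

For $F\ge0$, take $b=\alpha/(\alpha-1)$. Hölder's inequality yields

$$(P_TF(y))^\alpha\le(\mathbb ER^b)^{\alpha-1}P_TF^\alpha(x)\le e^{bK/2}\,P_TF^\alpha(x),$$

which is (4). Taking $b=2$, we get

$$|P_TF(y)-P_TF(x)|\le\|F\|_\infty\,\mathbb E|R-1|\le\|F\|_\infty\sqrt{\mathbb ER^2-1}\le\|F\|_\infty\sqrt{e^K-1},$$

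which is (5). Since $q>0$, we have $K\to0$ as $y\to x$, so $P_TF$ is continuous. ∎

**Remark.** The proof works for any positive continuous $g,w$ satisfying (9). The choice $w=1$ gives the form of the constant in [4], again with a smaller prefactor. The special form of $A$ was used only to check hemicontinuity and growth. The proof therefore applies to any drift with these two properties on a Gelfand triple with $V$ separable and reflexive, under (2) and (3) with $r\ge1$.

## 4. Random coefficients

Now let $\Psi,\Phi,Q$ be progressively measurable, with $\mathbb E\int_0^T\|Q_t\|_{\rm HS}^2dt<\infty$. Suppose, as in [8], that the hypotheses hold for every $\omega$ with deterministic $C,\gamma,\delta,\xi$.

**If the coefficients are independent of $W$, the theorem holds unchanged.** Conditionally on the coefficients, $W$ is still a cylindrical Brownian motion, and $X(x)$ solves (1) with the coefficients frozen. Thus (4) and (5) hold for the conditional expectations, with the same deterministic $K$. Taking expectations, and using Jensen's inequality on the left of (4), gives both statements for $P_T$.

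**If they may depend on $W$, the Harnack inequality can fail for every constant.** Steps 1 and 2 remain valid. What fails, both here and in the derivation of (2.3) in [8], is the identification of the law of $Y$ after the change of measure.

For an example, let $E$ be one point and $L=-1$, so that $V=H=U=\mathbb R$. Take $r=1$, $\theta=0$ and $\Psi(t,s)=\Phi(t,s)=s$. Then $A=0$, and (2) holds with $\gamma=\delta=1$.

Let $N$ be the standard normal distribution function, and put $M=W_1+\operatorname{sgn}W_1$. For $t<1$,
$$\mathbb E[M\mid\mathcal F_t]=W_t+2N\big(W_t/\sqrt{1-t}\big)-1.$$
By Itô's formula, $M=\int_0^1Q_t\,dW_t$ with

$$Q_t=1+\frac2{\sqrt{1-t}}\,N'\Big(\frac{W_t}{\sqrt{1-t}}\Big)\ge1.$$

Set $Q_t=1$ for $t\ge1$. Then $\mathbb E\int_0^1Q_t^2dt=\mathbb EM^2<\infty$, and (3) holds with $\xi=1$. However, $X_1(x)=x+M$ and $|M|>1$ almost surely. For $F=1_{(-1,1)}$ we therefore have

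$$P_1F^\alpha(0)=0,\qquad P_1F(2)=\mathbb P(-2<W_1<0)>0.$$

No inequality of the form (4) can hold. Restricting to strictly positive functions does not help, as one sees by using $F+\eta$ and letting $\eta\downarrow0$.
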